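\documentclass[nofootinbib,prd,aps,amsfonts,amssymb,amsmath]{revtex4}

\begin{document}

\title{Magnetic catalysis at all temperatures in the two-color PNJL model:\\
A bound on the effect of the Polyakov loop}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically how the chiral condensate responds to a constant
magnetic field $B$ in the Polyakov-loop extended NJL model at mean-field level.
The field enhances the condensate directly (valence effect) and suppresses it by
ordering the Polyakov loop $\Phi$ (sea effect). For two and three colors, we
prove that the ratio of sea to valence is at most $7\zeta(3)/\pi^2\approx0.853$
times the logarithmic response of $\Phi$ to the quark determinant. The bound
holds for all temperatures, fields and quark masses. For two colors it implies
magnetic catalysis at every temperature, for every gluonic potential that is
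convex in $\Phi^2$. In the chiral limit the critical temperature is strictly
increasing for all $B$, so the dip reported earlier is not a property of the
model. The Polyakov loop at the chiral transition also increases strictly, and
the splitting between the chiral and deconfinement transitions is unbounded.
We find the weak-field curvatures of both lines in closed form. For three colors
and the standard potentials, a stronger field cannot reduce the condensate of a
state with $\Phi\geq1/3$.
\end{abstract}

\maketitle

\section{Introduction}

Strong magnetic fields occur in magnetars and in noncentral heavy-ion
collisions. They can also be simulated on the lattice without a sign problem,
which makes them a useful test of low-energy models of QCD. Reviews can be found
in Refs.~\cite{rev1,rev2,rev3}.

At zero temperature a magnetic field increases the chiral condensate, an effect
known as magnetic catalysis~\cite{klevansky,gusynin}. Near the crossover, lattice
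simulations with physical quark masses show the opposite behavior, together with
a falling transition temperature~\cite{bali}. This inverse catalysis is described
as a competition between a positive valence contribution and a negative sea
contribution~\cite{negro,falk}. Bruckmann, Endr\H{o}di and Kov\'acs~\cite{falk}
traced the latter to the ordering of the Polyakov loop by the field. They
conjectured that it wins because the Polyakov-loop potential is flat near the
transition.

The Polyakov-loop extended Nambu--Jona-Lasinio (PNJL) and quark-meson models
contain both effects. Nevertheless, almost all numerical solutions show catalysis
at every temperature~\cite{gatto,rev1,rev2}. Fraga, Mintz and
Schaffner-Bielich~\cite{fraga} scanned the parameter space of the quark-meson
models and found no sustained decrease of the transition temperature. Lo et
al.~\cite{lo} explained the rise of the deconfinement temperature in the PNJL
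model by the growth of the constituent quark mass. Inverse catalysis has been
obtained with field-dependent parameters~\cite{ferreira,mao}, with nonlocal
interactions~\cite{pagura}, and from Dyson--Schwinger equations~\cite{gao}.
The negative results are numerical and refer to particular potentials. To our
knowledge there is no general bound that says how flat the potential must be for
the sea effect to win.

Two-color QCD is a natural place to ask this question. Its pure-glue transition
is of second order, so the curvature of the potential actually vanishes.
Moreover, simulations with four flavors of equal charge show indications of
inverse catalysis~\cite{ilgenfritz}. Amador and Andersen~\cite{AA} solved the
two-color PNJL model numerically for one set of gluonic parameters and
$|eB|\leq20M_\pi^2$, with $M_\pi=140$ MeV. They found that deconfinement precedes
chiral restoration in strong fields. They also reported that the chiral
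transition temperature first decreases with $B$, both in the chiral limit and at
the physical point. They attributed this dip to the Polyakov loop and left open
whether it survives beyond mean field.

In this paper we bound the sea term by the valence term for all values of the
parameters. For two colors the bound excludes inverse catalysis in a whole class
of models, and it shows that the dip is absent already at mean-field level.
The plan is as follows. In Sec.~II we set up the thermodynamic potential and
prove an inequality among its derivatives. In Sec.~III we derive the consequences
for the condensate and the phase diagram. Sec.~IV contains a summary and the
limitations of the result.

\section{PNJL model and thermodynamic potential}

We consider $N_c=2$ or $3$ colors at zero chemical potential, with $T=1/\beta>0$
and $B\geq0$. The $N_f$ flavors have arbitrary charges $q_f$, not all zero. As in
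Ref.~\cite{AA}, they share a uniform constituent mass
$M=m_0-2G\langle\bar\psi\psi\rangle$, and we write $y=M^2$. The Wilson line has
eigenvalues $e^{i\varphi_j}$, where $\varphi_{1,2}=\pm\varphi$ and, for three
colors, $\varphi_3=0$. The Polyakov loop is then
\begin{equation}
\Phi=\frac{2\ell+N_c-2}{N_c}\;,\qquad \ell=\cos\varphi\;.
\end{equation}
The mean-field thermodynamic potential is
\begin{equation}
\Omega={\cal V}(y)+U(\Phi)+\Omega_q(y,\Phi,B)\;.
\label{omega}
\end{equation}
By an equilibrium state we mean a global minimum of $\Omega$ over $M\geq0$ and
$0\leq\Phi\leq1$.

The first two terms may depend on $T$, but not on $B$. In the PNJL model,
\begin{equation}
{\cal V}=\frac{(M-m_0)^2}{4G}
-2N_cN_f\int_{p<\Lambda}\frac{d^3p}{(2\pi)^3}\sqrt{p^2+M^2}\;.
\label{vac}
\end{equation}
Our general results hold for any ${\cal V}$ that is differentiable for $y>0$, so
they cover the quark-meson model too. The gluonic potential $U$ is continuous on
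$[0,1]$, with $U(1)=+\infty$ allowed, and twice continuously differentiable in
the interior. The two-color potential of Refs.~\cite{brauner,AA} is
\begin{equation}
U=-bT\left[24\Phi^2e^{-\beta a}+\log(1-\Phi^2)\right]\;,\qquad a,b>0\;.
\label{u2}
\end{equation}

The term $\Omega_q$ is the sum of the magnetic vacuum energy and the thermal part
\begin{equation}
\Omega_{\rm th}=-T\sum_{f,m,\sigma}\frac{|q_fB|}{2\pi}
\int_{-\infty}^{\infty}\frac{dp_z}{2\pi}\sum_{j=1}^{N_c}
\log\left[1+2\cos\varphi_j\,e^{-\beta E}+e^{-2\beta E}\right]\;,
\label{th}
\end{equation}
where $E^2=p_z^2+y+(2m+1-\sigma)|q_fB|$, $m\geq0$ and
$\sigma=\pm1$.\footnote{Our normalization follows from the zero-field potential
of Ref.~\cite{AA} by the Landau-level substitution. The finite-field formulas
printed there differ from this in a few prefactors and signs.}
We expand the logarithm and use
$e^{-k\beta E}=\frac{k\beta}{2\sqrt\pi}\int_0^\infty ds\,s^{-3/2}
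e^{-sE^2-k^2\beta^2/4s}$. The integral over $p_z$ and the sum over Landau levels
are then elementary. Adding the vacuum part gives the familiar proper-time form
\begin{equation}
\Omega_q=c\int_0^\infty\frac{ds}{s^3}\left\{e^{-sy}\left[K\vartheta-N_f\right]
-\frac{zs^2}{3}e^{-s\mu^2}\right\}\;,
\label{proper}
\end{equation}
where $c=N_c/8\pi^2$, $z=\sum_f(q_fB)^2$ and, with $t=sT^2$,
\begin{equation}
K=\sum_f|q_fB|s\coth(|q_fB|s)\;,\qquad
\vartheta=\frac{2\Theta(\ell,t)+(N_c-2)\Theta(1,t)}{N_c}\;.
\end{equation}
The last term in Eq.~(\ref{proper}) renormalizes the field energy and depends on
neither $M$ nor $\Phi$. By Binet's formula for $\log\Gamma$, the vacuum part
($\vartheta=1$) has the same $y$-derivative as the Hurwitz zeta expression of
Refs.~\cite{menezes,AA}. The function $\Theta$ is a Jacobi theta function:
\begin{align}
\Theta(\ell,t)&=1+2\sum_{k\geq1}(-1)^k\cos(k\varphi)\,e^{-k^2/4t}
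\label{wind}\\
&=\sqrt{4\pi t}\sum_{\omega\in\pi-\varphi+2\pi\mathbb Z}e^{-t\omega^2}
\label{mats}\\
&=\prod_{n\geq1}(1-\chi^{2n})(1-2\ell\chi^{2n-1}+\chi^{4n-2})\;,
\qquad\chi=e^{-1/4t}\;.
\label{prod}
\end{align}
For $|\ell|\leq1$, every factor in Eq.~(\ref{prod}) is a positive, decreasing,
linear function of $\ell$. Hence
\begin{equation}
D(\ell,t)=-\partial_\ell\Theta=-\partial_\Phi\vartheta
\end{equation}
is positive and strictly decreasing in $\ell$.

We shall need four derivatives of $\Omega_q$. With $K_B=\partial_BK$, they are
\begin{align}
W&=-\partial_\Phi\Omega_q=c\int_0^\infty\frac{ds}{s^3}e^{-sy}KD\;,&
C&=-\partial_yW=c\int_0^\infty\frac{ds}{s^2}e^{-sy}KD\;,\nonumber\\
S&=\partial_BW=c\int_0^\infty\frac{ds}{s^3}e^{-sy}K_BD\;,&
V&=-\partial_B\partial_y\Omega_q
=c\int_0^\infty\frac{ds}{s^2}e^{-sy}K_B\vartheta\;.
\label{four}
\end{align}
They are finite for $y\geq0$ and positive for $B>0$. Also $\partial_\Phi W<0$.

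Their meaning is as follows. The gap equation for the Polyakov loop is $U'=W$,
and the curvature of $\Omega$ in this direction is
\begin{equation}
H=U''-\partial_\Phi W>U''\;.
\end{equation}
At fixed $y$, a solution with $H>0$ moves according to $\partial_B\Phi=S/H$.
Along it,
\begin{equation}
\frac{d}{dB}\,\partial_y\Omega=-V+\frac{SC}{H}=-(1-\rho)V\;,\qquad
\rho=\frac{SC}{VH}\;.
\label{rho}
\end{equation}
The valence term $V$ favors a larger mass, and the sea term $SC/H$ a smaller one.
The rest of this section proves the following inequality.

\medskip\noindent{\it For all $T>0$, $B>0$, $M\geq0$ and $0\leq\Phi\leq1$,}
\begin{equation}
\Phi\,SC\leq\kappa(\Phi)\,VW\;,\qquad
\kappa(\Phi)\leq\kappa_0=\frac{7\zeta(3)}{\pi^2}=0.8525\ldots\;,
\label{main}
\end{equation}
{\it where $\kappa(\Phi)$, defined in Eq.~(\ref{kappa}), depends only on $\Phi$
and $N_c$.}\medskip

We first show that $R=D/(t\Theta)$ increases with $t$. Let $x=\pi-\varphi$, and
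let $\langle\cdot\rangle$ be the average over $\omega\in x+2\pi\mathbb Z$ with
normalized weight $e^{-t\omega^2}/Z$. For $0<\varphi<\pi$, Eq.~(\ref{mats}) gives
$R=2\langle\omega\rangle/\sin\varphi$, and
\begin{equation}
\partial_t\langle\omega\rangle=-\frac{1}{2Z^2}\sum_{\omega,\omega'}
(\omega-\omega')^2(\omega+\omega')\,e^{-t(\omega^2+\omega'^2)}\;.
\end{equation}
We change variables to $\alpha=(\omega+\omega')/2$ and
$\delta=(\omega-\omega')/2$, a classical device for Gaussian lattice sums (see,
e.g., Ref.~\cite{regev}). The pair $(\alpha,\delta)$ runs over
$(x+2\pi\mathbb Z)\times2\pi\mathbb Z$ and
$(x+\pi+2\pi\mathbb Z)\times(\pi+2\pi\mathbb Z)$, and the sum factorizes on each
set. By Eq.~(\ref{mats}), the two sums of $\alpha e^{-2t\alpha^2}$ equal
$\pm\sin\varphi\,D(\pm\ell,2t)/(4t\sqrt{8\pi t})$. Therefore
\begin{equation}
\partial_tR=\frac{2}{tZ^2\sqrt{8\pi t}}
\left[Q_\pi D(-\ell,2t)-Q_0D(\ell,2t)\right]\;,\qquad
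Q_\theta=\sum_{\delta\in\theta+2\pi\mathbb Z}\delta^2e^{-2t\delta^2}\;.
\end{equation}
This identity extends to $\ell=\pm1$ by continuity. The bracket increases with
$\ell$, so it is enough to check its sign at $\ell=-1$. The limit $x\to0$ gives
\begin{equation}
R\big|_{\ell=-1}=2+4\tau\frac{\theta_3'(\tau)}{\theta_3(\tau)}\;,\qquad
\theta_3(\tau)=\sum_{k\in\mathbb Z}e^{-\pi k^2\tau}\;,\qquad\tau=4\pi t\;.
\end{equation}
Faulhuber and Steinerberger~\cite{FS} proved that $\tau\theta_3'/\theta_3$ is
strictly increasing for $\tau>0$. Thus $\partial_tR\geq0$ for all $|\ell|\leq1$.

It follows that $\Theta(1,t)/\Theta(\ell,t)=\exp(-t\int_\ell^1R\,d\ell')$
decreases with $t$. Consequently
\begin{equation}
\frac{D}{t\vartheta}=\frac{N_cR}{2+(N_c-2)\,\Theta(1,t)/\Theta(\ell,t)}
\label{mono}
\end{equation}
increases with $t$ for both values of $N_c$.

We next eliminate the mass and the field. Define
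\begin{equation}
I_0=\int_0^\infty\vartheta\,dt\;,\qquad
I_1=\int_0^\infty D\,\frac{dt}{t}\;,\qquad
I_2=\int_0^\infty D\,\frac{dt}{t^2}\;.
\end{equation}
The weights $w_1=e^{-sy}K_B/s^2$ and $w_2=e^{-sy}K/s$ are positive and decrease
with $s$. For $w_2$ this holds because $\coth$ is decreasing. For $w_1$ it follows
from the partial-fraction expansion
\begin{equation}
\frac1u\frac{d}{du}(u\coth u)=\sum_{n\geq1}\frac{4\pi^2n^2}{(u^2+\pi^2n^2)^2}\;.
\end{equation}
By Chebyshev's integral inequality, a decreasing weight can only lower the mean
of an increasing function. We apply this to the function~(\ref{mono}) with the
measure $\vartheta\,dt$, and to the function $t$ with the measure $D\,dt/t^2$:
\begin{equation}
\frac SV=T^2\frac{\int w_1D\,dt/t}{\int w_1\vartheta\,dt}
\leq T^2\frac{I_1}{I_0}\;,\qquad
\frac CW=\frac1{T^2}\frac{\int w_2D\,dt/t}{\int w_2D\,dt/t^2}
\leq\frac1{T^2}\frac{I_1}{I_2}\;.
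\end{equation}
The product is the first inequality in Eq.~(\ref{main}), with
\begin{equation}
\kappa(\Phi)=\frac{\Phi I_1^2}{I_0I_2}\;.
\label{kappa}
\end{equation}

It remains to bound $\kappa$. Integrating Eq.~(\ref{wind}) term by term gives
\begin{equation}
\int_0^\infty(1-\Theta)\frac{dt}{t^2}=\frac{2\pi^2}{3}-2\varphi^2\;,
\qquad\mbox{and hence}\qquad I_2=\frac{4\varphi}{\sin\varphi}\;.
\label{i2}
\end{equation}
For the other two integrals we use Eq.~(\ref{mats}). With $\nu_n=(2n+1)\pi$ and
$r_n=\varphi^2/\nu_n^2$, we obtain
\begin{equation}
I_0=\frac{2\pi}{N_c}\sum_{n\geq0}\frac{d(r_n)}{\nu_n^3(1-r_n)^4}\;,\qquad
I_1=\frac{8\pi\varphi}{\sin\varphi}\sum_{n\geq0}\frac{1}{\nu_n^3(1-r_n)^2}\;,
\label{i01}
\end{equation}
where $d(r)=2(1+3r)(1-r)+(N_c-2)(1-r)^4$. The Cauchy--Schwarz inequality now
yields
\begin{equation}
\kappa(\Phi)\leq\frac{N_c\Phi\,\varphi}{\sin\varphi}
\sum_{n\geq0}\frac{8\pi}{\nu_n^3\,d(r_n)}\;,\qquad\mbox{where}\quad
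\sum_{n\geq0}\frac{8\pi}{\nu_n^3}=\kappa_0\;.
\end{equation}
For $N_c=2$ we have $r_n\leq1/4$ and $d=2+4r-6r^2\geq2$. This gives
\begin{equation}
\kappa(\Phi)\leq\kappa_0\,\varphi\cot\varphi\leq\kappa_0\qquad(N_c=2)\;.
\label{k2}
\end{equation}
For $N_c=3$ we have $r_n\leq r_0\leq4/9$, and $d=3-4r^3+r^4$ is decreasing in this
range. Thus $\kappa\leq\kappa_0F/d(r_0)$, where
\begin{equation}
F=2\varphi\cot\varphi+\frac{\varphi}{\sin\varphi}
=3-2\sum_{k\geq1}(1+2^{1-2k})\zeta(2k)\,r_0^k
\leq3-\frac{\pi^2}{2}r_0\leq d(r_0)\;.
\end{equation}
This completes the proof of Eq.~(\ref{main}). The series also shows that $F$
decreases with $\varphi$. For $\Phi\leq1/3$ we therefore have $F\leq\pi/2$, and
since $d(4/9)>2.68$,
\begin{equation}
\kappa(\Phi)<\tfrac12\qquad(N_c=3,\ \Phi\leq\tfrac13)\;.
\label{k3}
\end{equation}

\section{Analytical results}

The inequality~(\ref{main}) says how flat a potential must be to produce inverse
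catalysis. Multiply $\Omega_q$ by a factor $n$, keeping $M$ fixed. At $n=1$ the
Polyakov loop responds with the exponent
$\gamma=\partial\log\Phi/\partial\log n=W/(\Phi H)$. For any $U$,
Eqs.~(\ref{rho}) and~(\ref{main}) give
\begin{equation}
\rho\leq\frac{7\zeta(3)}{\pi^2}\,\gamma\;.
\label{gamma}
\end{equation}
The sea term can thus win only if $\gamma>1.17$, that is, if the Polyakov loop
grows faster than linearly with its source. A second-order pure-glue transition
does not achieve this. For instance, $U\propto\Phi^4$ gives $\gamma<1/3$.

We now turn this into a statement about global minima, valid whatever the order
of the transitions.

\medskip\noindent{\it Let $(M_1,\Phi_1)$ and $(M_2,\Phi_2)$ be equilibrium states
at the same temperature, in fields $B_2>B_1\geq0$. Suppose that}
\begin{equation}
\Phi U''\geq\kappa(\Phi)\,U'\qquad
\mbox{\it at every $\Phi\in(\Phi_1,1)$ where $U'>0$.}
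\label{hyp}
\end{equation}
{\it Then}
\begin{equation}
M_2\geq M_1\;,\qquad\mbox{\it and}\quad M_2>M_1\quad\mbox{\it if}\quad M_1>0\;.
\label{cat}
\end{equation}

To prove this, assume that $y_2\leq y_1$. Each $\Phi_i$ minimizes $U+\Omega_q$ at
its own $(y_i,B_i)$. Comparing each with the other and adding the two
inequalities, we get
\begin{equation}
\int_{\Phi_1}^{\Phi_2}\left[W(y_2,\Phi,B_2)-W(y_1,\Phi,B_1)\right]d\Phi\geq0\;.
\label{order}
\end{equation}
The integrand is positive because $C,S>0$. Hence $\Phi_2\geq\Phi_1$, and each
$y_i$ minimizes ${\cal V}(y)+g(y,B_i)$, where
\begin{equation}
g(y,B)=\min_{\Phi_1\leq\Phi\leq1}\left[U+\Omega_q\right]\;.
\label{g}
\end{equation}

At any stationary point in the interior of this interval we have $U'=W>0$, so
Eq.~(\ref{hyp}) gives
\begin{equation}
H>U''\geq\kappa W/\Phi>0\;.
\label{stiff}
\end{equation}
There is thus no interior maximum, and the minimizer $\bar\Phi(y,B)$ in
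Eq.~(\ref{g}) is unique. It is therefore continuous, and $\partial_yg$ equals
$\partial_y\Omega_q$ evaluated at $\bar\Phi$. The argument leading to
Eq.~(\ref{order}) shows that $\bar\Phi$ is nondecreasing in $B$. At fixed $y$, the
$B$ axis then splits into at most three intervals, on which $\bar\Phi$ is at the
lower endpoint, in the interior, or at the upper endpoint. At an endpoint,
$\partial_B\partial_yg=-V<0$. In the interior,
$\partial_B\partial_yg=-(1-\rho)V$, and $\rho<1$ by Eqs.~(\ref{main})
and~(\ref{stiff}). So $\partial_yg$ is strictly decreasing in $B$.

The last step is the standard argument for monotone minimizers~\cite{topkis}.
Comparing $y_1$ with $y_2$ at both fields and adding gives
\begin{equation}
\int_{y_2}^{y_1}\left[\partial_yg(y,B_2)-\partial_yg(y,B_1)\right]dy\geq0\;,
\end{equation}
which is impossible for $y_2<y_1$. If $y_2=y_1>0$, the gap equation
${\cal V}'+\partial_yg=0$ would hold at both fields, which is impossible as well.
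This proves Eq.~(\ref{cat}).

We next check the hypothesis for two colors. Center symmetry makes $U$ a function
of $\Phi^2$, and
\begin{equation}
\Phi U''-U'=4\Phi^3\frac{d^2U}{d(\Phi^2)^2}\;.
\end{equation}
Since $\kappa<1$, {\it every two-color potential that is convex in $\Phi^2$ gives
magnetic catalysis for all $T$ and $B$.} There is no condition on $G$, $\Lambda$,
$m_0$ or the charges, and the coefficient of $\Phi^2$ in $U$ may have either
sign. The class contains the quartic Landau potential and the
potential~(\ref{u2}). For the latter,
$\Phi U''/U'\geq(1+\Phi^2)/(1-\Phi^2)$ wherever $U'>0$. Using Eq.~(\ref{k2}) and
$\varphi/\sin\varphi\leq\pi/2$, we find for all $a$ and $b$
\begin{equation}
\rho\leq\frac{\pi\kappa_0}{2}\,\frac{\Phi(1-\Phi^2)}{1+\Phi^2}<0.403\;,
\label{rho2}
\end{equation}
the middle expression being largest at $\Phi^2=\sqrt5-2$.

For three colors, the logarithmic potentials of Refs.~\cite{fuku,RRW} have the
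form
\begin{equation}
U=-\lambda(T)\left\{6\eta(T)\Phi^2+\log\left[(1-\Phi)^3(1+3\Phi)\right]\right\}\;,
\qquad\lambda>0\;.
\end{equation}
With $h=(1-\Phi)(1+3\Phi)$, we have
\begin{equation}
U'=\frac{12\lambda\Phi(1-\eta h)}{h}\;,\qquad
\frac{\Phi U''}{U'}=1-\frac{2\Phi(1-3\Phi)}{h(1-\eta h)}\;.
\end{equation}
The ratio is at least one when $\Phi\geq1/3$ and $U'>0$. So {\it
Eq.~(\ref{cat}) holds for three colors whenever $\Phi_1\geq1/3$.} This includes
all temperatures above the pure-glue transition temperature $T_0$, because a
nonzero minimum of $U$ lies at $\Phi\geq1/3$ and the quarks can only increase
$\Phi$.

If $\eta\leq9/16$, no condition on $\Phi_1$ is needed. For $\Phi\leq1/3$ we then
have $2\Phi(1-3\Phi)\leq1/6$ and $1\leq h\leq4/3$, so that $h(1-\eta h)\geq1/3$.
The ratio is at least $1/2$, and Eq.~(\ref{k3}) applies. In Ref.~\cite{fuku},
$\eta=9e^{-664\,{\rm MeV}/T}$, and this case covers $T\leq239$ MeV. In that model
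inverse catalysis can therefore start only from a state with $\Phi<1/3$ and
$239~{\rm MeV}<T\leq T_0\approx270$ MeV. Finally, the polynomial potential of
Ref.~\cite{RTW} has $U'/\Phi=T^4(-b_2-b_3\Phi+b_4\Phi^2)$. It satisfies
Eq.~(\ref{hyp}) as soon as $\Phi_1\geq b_3/2b_4=0.05$.

We now specialize to the phase diagram of Ref.~\cite{AA}, that is, to $N_c=N_f=2$
with the potentials~(\ref{vac}) and~(\ref{u2}). In Eq.~(\ref{g}) we may then
minimize over all of $[0,1]$. The minimizer $\bar\Phi$ is interior and solves
\begin{equation}
b\left[\frac1{1-\Phi^2}-24e^{-\beta a}\right]
=\frac1\Phi\sum_{f,m,\sigma}\frac{|q_fB|}{2\pi}\int\frac{dp_z}{2\pi}\,
\frac{1}{\cosh\beta E+\Phi}\;.
\label{gap}
\end{equation}
The left side increases with $\Phi$ and decreases with $T$. The right side
decreases with $\Phi$ and increases with $T$ and, since $S>0$, with $B$. Hence
$\bar\Phi$ increases strictly with both $T$ and $B$ at fixed $y$. The other gap
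equation involves
\begin{equation}
\partial_y\Omega={\cal V}'(y)+2c\int_0^\infty\frac{ds}{s^2}e^{-sy}(1-\Theta)
-c\int_0^\infty\frac{ds}{s^2}e^{-sy}(K-2)\Theta\;.
\label{oy}
\end{equation}
Here $0<\Theta\leq\Theta(0,t)<1$, by Eqs.~(\ref{wind}) and~(\ref{prod}), and
$0\leq K-2\leq zs^2/3$.

Consider first the chiral limit. Then ${\cal V}'(0)=-T_N^2/3$, where
$T_N^2=3\Lambda^2/\pi^2-3/(4G)$ is positive if the vacuum breaks chiral symmetry.
Let $T_c(B)$ be the supremum of the temperatures with an equilibrium state that
has $M>0$. Eqs.~(\ref{i2}) and~(\ref{oy}) give $T_c\geq T_N$. Since
$\partial_y\Omega\geq{\cal V}'-cz/3y$ and ${\cal V}'\to1/4G$ at large $y$, the
equilibrium mass is bounded uniformly in $T$. For bounded $y$, the second term in
Eq.~(\ref{oy}) grows like $T^2$ while the third tends to zero. So $T_c$ is finite.

\medskip\noindent{\it In the chiral limit, both $T_c(B)$ and the Polyakov loop on
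the symmetric side of the transition, $\Phi_c(B)$, are strictly increasing for
all $B\geq0$. As $B\to\infty$, $T_c$ grows at least like $\sqrt B$ and
$\Phi_c\to1$.}\medskip

To see this, let $\Delta(y,T,B)$ be the mean of ${\cal V}'+\partial_yg$ over
$[0,y]$. It is continuous, also at $y=0$, and strictly decreasing in $B$.
The product $y\Delta$ is the free energy relative to that at $M=0$. Take a
sequence of broken states at the field $B_1$ with $T\to T_c(B_1)$. They have
$\Delta\leq0$, and a convergent subsequence gives a point $y_*$ with
$\Delta(y_*,T_c(B_1),B_1)\leq0$. For $B_2>B_1$ the inequality is strict, so it
persists at slightly larger $T$ and $y$. There $M=0$ is not a global minimum,
which proves $T_c(B_2)>T_c(B_1)$. The monotonicity of $\Phi_c$ now follows from
that of $\bar\Phi$ at $y=0$.

At $y=0$, the second term in Eq.~(\ref{oy}) is at most $T^2/3$. Replacing $\Theta$
by $\Theta(1,t)$ shows that the third is at most $-T^2$ times an increasing,
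unbounded function of $B/T^2$. Hence $\partial_y\Omega<0$ once $B/T^2$ exceeds a
fixed number, and $T_c\geq{\rm const}\times\sqrt B$. This step does not involve
$U$, in line with the numerical finding of Ref.~\cite{fraga}. At $y=0$ the right
side of Eq.~(\ref{gap}) is at least a constant times $T^3$, so $\Phi_c\to1$.

This also settles the ordering of the two transitions. Let $T_d(B)$ be the
infimum of the temperatures with an equilibrium state that has $\Phi\geq1/2$.
Following Ref.~\cite{AA}, tune $b$ so that $\Phi_c(0)=1/2$. Then $\Phi_c(B)>1/2$
for every $B>0$. Moreover, $U'\leq0$ on $[0,\frac12]$ when
$24e^{-\beta a}\geq4/3$, which forces $\Phi>1/2$. Therefore
\begin{equation}
T_d(B)\leq\min\left\{T_c(B),\ \frac{a}{\log18}\right\}\;,
\end{equation}
and $T_d<T_c$ at every $B>0$ for which the chiral transition is continuous. Since
$T_d$ is bounded, the splitting $T_c-T_d$ tends to infinity with $B$.

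For weak fields both lines can be calculated. We expand around the continuous
transition at $B=0$, where $\varphi=\pi/3$. Eqs.~(\ref{i2}) and~(\ref{oy}) place
it at $T=\sqrt{3/2}\,T_N$. Write $V\,dB=\hat V\,dz$, $S\,dB=\hat S\,dz$ and
$A=\partial_y^2\Omega$, and denote mixed derivatives by subscripts. The linearized
gap equations are
\begin{equation}
\Omega_{yT}\,\delta T+A\,\delta y+C\,\delta\Phi=\hat Vz\;,\qquad
\Omega_{\Phi T}\,\delta T+C\,\delta y+H\,\delta\Phi=\hat Sz\;.
\label{lin}
\end{equation}
The chiral line has $\delta y=0$ and the deconfinement line has $\delta\Phi=0$.
Thus
\begin{equation}
\delta T_c=\frac{\hat VH-\hat SC}{H\Omega_{yT}-C\Omega_{\Phi T}}\,z\;,\qquad
\delta T_d=\frac{\hat VC-\hat SA}{C\Omega_{yT}-A\Omega_{\Phi T}}\,z\;.
\label{curv}
\end{equation}
At $B=y=0$, Eq.~(\ref{wind}) gives
$W=\frac43T^4\varphi(1-\varphi^2/\pi^2)/\sin\varphi$. With
$\epsilon=24e^{-\beta a}$, the tuning condition is $bT(\frac43-\epsilon)=W$.
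The coefficients are
\begin{align}
\hat V&=\frac{13\zeta(3)}{48\pi^4T^2}\;,&
\hat S&=\frac{\sqrt3\,L}{4\pi^3}\;,&
C&=\frac{4T^2}{3\sqrt3\,\pi}\;,\nonumber\\
\Omega_{yT}&=\frac{4T}{9}\;,&
\Omega_{\Phi T}&=-\frac{3W+ab\epsilon}{T}\;,&
H&=2bT\left(\frac{20}{9}-\epsilon\right)-\partial_\Phi W\;,
\end{align}
where $L=\sum_{n\geq0}[(3n+1)^{-2}-(3n+2)^{-2}]=0.7813$. The usual
high-temperature expansion gives
\begin{equation}
A=\frac1{\pi^2}\left[\log\frac{3\sqrt3\,\Lambda}{2\pi T}+\gamma_E-1\right]\;.
\end{equation}

We insert $\Lambda=657$ MeV, $G=7.00$ GeV$^{-2}$, $a=858.1$ MeV and
$z=\frac59(eB)^2$ from Ref.~\cite{AA}. Then $T_N=155.1$ MeV and $T=190.0$ MeV,
which reproduces the shift of 35 MeV found there. Exact tuning gives
$b^{1/3}=209.4$ MeV, close to the quoted 210.5 MeV. Furthermore, $H=5.47\,T^4$,
$\Omega_{\Phi T}=-5.88\,T^3$ and $A=0.0636$, so that $AH>C^2$. To leading order,
\begin{equation}
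\frac{\delta T_c}{T}=2.24\times10^{-3}\left(\frac{eB}{T^2}\right)^2\;,\qquad
\frac{\delta T_d}{T}=1.4\times10^{-4}\left(\frac{eB}{T^2}\right)^2\;.
\end{equation}
Here $\rho=0.146$, so a dip would require a sea term almost seven times larger.
The deconfinement line is nearly flat because the two terms
$\hat VC=8.2\times10^{-4}$ and $\hat SA=6.9\times10^{-4}$ almost cancel. This is a
quantitative form of the competition described in Ref.~\cite{lo}.

Finally, we consider the physical point, where Ref.~\cite{AA} locates the
crossover by $M/M_0=\frac12$. If $M_0$ is the mass at $T=B=0$, this is a line of
constant $M$. By Eq.~(\ref{cat}), no such line can move to a lower temperature as
$B$ grows.

One may instead take $M_0$ to be the zero-temperature mass in the field $B$. We
show that the line still starts upward, for all $a$ and $b$ that give a
crossover. Let $B\to0$, $y_0=M_0^2=4y$, $\xi=sy$, $f=1-\Theta\in[0,1]$ and
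$v=\int_0^\infty e^{-\xi}\Theta\,d\xi$. At fixed $T$, Eq.~(\ref{lin}) gives
$dy/dz=(1-\rho)\hat V/(A-C^2/H)$, where the denominator is positive. With
$\hat A=2\pi^2A$, it follows that
\begin{equation}
\frac{d\log y}{dz}\geq\frac{(1-\rho)v}{6y^2\hat A}\;,\qquad
\hat A=2\pi^2{\cal V}''(y)-\int_0^\infty e^{-\xi}f\,\frac{d\xi}{\xi}\;,\qquad
\frac{d\log y_0}{dz}=\frac{1}{12\pi^2y_0^2\,{\cal V}''(y_0)}\;.
\label{slopes}
\end{equation}
For $G=7.23$ GeV$^{-2}$ and $m_0=5.4$ MeV, Eq.~(\ref{vac}) gives $M_0=305.4$ MeV,
$2\pi^2{\cal V}''(y_0)=1.270$ and $2\pi^2{\cal V}''(y)=2.90$. The gap equation
fixes $\int e^{-\xi}f\,d\xi/\xi^2=-2\pi^2{\cal V}'(y)/y=5.44$. Now integrate the
inequality
\begin{equation}
12(1-f)+\left(\frac1\xi+\frac1{16\xi^2}\right)f
\geq\min\left\{12,\ \frac1\xi+\frac1{16\xi^2}\right\}
\end{equation}
against $e^{-\xi}d\xi$. The two entries of the minimum cross at $\xi=1/8$. In
terms of the exponential integral $E_1(\frac18)=1.6234$, the result is
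\begin{equation}
12v+\int_0^\infty e^{-\xi}f\,\frac{d\xi}{\xi}
\geq12-\frac{23}{2}e^{-1/8}+\frac{15}{16}E_1(\tfrac18)-\frac{5.45}{16}>3.03\;.
\end{equation}
Hence $\hat A<12v$. Eqs.~(\ref{rho2}) and~(\ref{slopes}) then give
\begin{equation}
\frac{d\log y}{dz}>\frac{0.132}{y_0^2}>\frac{d\log y_0}{dz}\;,
\end{equation}
so $M/M_0$ increases with the field. On the other hand, $M$ decreases with $T$,
because $\partial_T\partial_yg=\Omega_{yT}+C\,\partial_T\bar\Phi>0$. Here
$\Omega_{yT}>0$, since the thermal part of $\partial_y\Omega$ is a positive sum of
terms $(\Phi+e^{-\beta E})/(\cosh\beta E+\Phi)$, each increasing with $T$.
The crossover temperature therefore rises at order $B^2$.

\section{Concluding remarks}

We have shown that the sea and valence effects in the PNJL model are tied
together by the inequality~(\ref{main}), which involves no model parameters.
For two colors it gives magnetic catalysis at every temperature, field and quark
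mass, for every gluonic potential that is convex in $\Phi^2$. For three colors it
restricts inverse catalysis to states with a small Polyakov loop. These statements
replace numerical evidence at selected parameters by a proof for a class of models.

Our results support the splitting of the two transitions found in Ref.~\cite{AA}
and explain why the deconfinement line starts out so flat. They contradict the
dip in the chiral transition temperature, which does not follow from the
mean-field equations. We have not identified its numerical origin.

Several questions remain open. We have not determined the order of the chiral
transition at all fields, nor shown that $T_c-T_d$ is monotonic at intermediate
fields. We have not treated crossover temperatures defined by inflection points,
and the line with a field-dependent $M_0$ was treated only at order $B^2$.
The proof assumes a common constituent mass and a cutoff that acts only on the
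zero-field vacuum term. It does not include mesonic fluctuations or spatial
variations of the Polyakov loop. For $|eB|\gtrsim\Lambda^2$ our statements are
properties of the model and should not be applied to QCD.

The result does not conflict with the mechanism of Ref.~\cite{falk} in QCD itself.
It shows that a flat potential is not sufficient when the quarks see only a
uniform Polyakov loop: Eq.~(\ref{gamma}) requires a superlinear response.
The two-color simulations of Ref.~\cite{ilgenfritz} use degenerate flavors of
equal charge, for which a common mass follows from the flavor symmetry. If the
inverse catalysis indicated there is confirmed, no choice of ${\cal V}$ and no
field-independent potential convex in $\Phi^2$ can reproduce it within
Eq.~(\ref{omega}).

\end{document}
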